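\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathfrak P^+}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The singular set under optimal assumptions]{The singular set in the obstacle problem for the fractional Laplacian: optimal assumptions on the obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, for every $s\in(0,1)$, the optimal assumptions on the obstacle $\vf$ in the structure theorems of Garofalo and Ros-Oton for the singular set of $\min\{(-\Delta)^su,\,u-\vf\}=0$. Analyticity can be replaced by membership in a Denjoy--Carleman class if and only if the class is quasianalytic. Singular points of order $2m$ have unique blow-ups and lie on $C^1$ manifolds as soon as $\vf\in C^{2m}$, with no H\"older or Dini condition. This fails for $\vf\in C^{2m-1,1}$, and for $\vf\in C^{2m}$ the $C^1$ regularity cannot be improved.
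\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper determines how regular the obstacle must be for the singular part of the free boundary in the fractional obstacle problem to be stratified by $C^1$ manifolds. Let $s\in(0,1)$ and $n>2s$. We consider the solution $u$ of
\begin{equation}\label{pb}
\min\bigl\{u-\vf,\,(-\Delta)^su\bigr\}=0\quad\text{in }\R^n,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
Unless otherwise stated, $\vf\in C^2(\R^n)$ and $\{\vf>0\}$ is nonempty and bounded. Then $u>0$, so the \emph{coincidence set} $\Lambda(u)=\{u=\vf\}$ and the \emph{free boundary} $\Gamma(u)=\partial\Lambda(u)$ are compact subsets of $\{\vf>0\}$. The \emph{singular set} $\Sigma(u)$ consists of the points of $\Gamma(u)$ at which $\Lambda(u)$ has zero Lebesgue density. For a homogeneous polynomial $p$ on $\R^n$ we put
\[d(p)=\dim\{\xi\in\R^n:\ \xi\cdot\nabla p\equiv0\}.\]

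\subsection{Known results}

The regularity of $u$, and of the free boundary near its regular points, was established in \cite{S,CSS}. The singular set was described by Garofalo and Petrosyan \cite{GP} for $s=\frac12$, and by Garofalo and Ros-Oton \cite{GR} for all $s$. There are two main theorems in \cite{GR}.
\begin{itemize}
\item[(I)] If $\vf$ is \emph{analytic} in $\{\vf>0\}$, every singular point has a unique blow-up $p$, a polynomial of even degree $2m$. The points with given $m$ and $d(p)=d$ lie on countably many $d$-dimensional $C^1$ manifolds.
\item[(II)] If $\vf\in C^{k,\gamma}$ with $k\ge2$ and $\gamma>0$, the same holds for the singular points of order less than $k+\gamma$. At the remaining ones, $u-\vf=o(r^{k+\gamma-\ve})$ for every $\ve>0$.
\end{itemize}
Thus the points of order $2m$ require $\vf\in C^{2m,\gamma}$, in place of the assumption $\vf\in C^{2m+1,1}$ of \cite{GP}.

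The conclusions have since been refined. The manifolds are $C^{1,\log}$ by Colombo, Spolaor and Velichkov \cite{CSV} for $s=\frac12$ (see also \cite{SY}), and by Carducci \cite{Ca} for all $s$. Fern\'andez-Real and Jhaveri \cite{FJ} obtained $C^2$ manifolds outside a lower dimensional set when $m=1$ or $d=n-1$. Focardi and Spadaro \cite{FS1,FS2} proved rectifiability for the free boundary points of finite order.

None of these works weakens the assumptions in (I) and (II). As far as we know, points of infinite order have been ruled out only for analytic obstacles and for obstacles with $\Delta\vf\le0$, the latter by Barrios, Figalli and Ros-Oton \cite{BFR}. Some assumption is needed: Fern\'andez-Real and Ros-Oton \cite{FR} showed that $C^\infty$ obstacles can produce arbitrary compact coincidence sets.

\subsection{Main results}

Let $a=1-2s$ and $L_a=\operatorname{div}(|y|^a\nabla\,\cdot\,)$ in $\R^n_x\times\R_y$. Let $\tilde u$ be the Caffarelli--Silvestre extension of $u$ \cite{CS}, even in $y$. For a polynomial $q$ on $\R^n$, let $\tilde q$ be the unique polynomial, even in $y$, with $L_a\tilde q=0$ and $\tilde q(\cdot,0)=q$. If $\vf$ is $C^k$ near $x_0$, we set
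\begin{equation}\label{U}
U_k^{x_0}(x,y)=\tilde u(x_0+x,y)-\tilde q_k^{\,x_0}(x,y),
\end{equation}
where $q_k^{x_0}$ is the Taylor polynomial of degree $k$ of $\vf(x_0+\cdot)$ at the origin. We write $\|U\|_r$ for the $L^2$ average of $U$, with weight $|y|^a$, on the sphere of radius $r$ in $\R^{n+1}$. A \emph{blow-up} at $x_0$ is a locally uniform limit of $U_k^{x_0}(r\,\cdot)/\|U_k^{x_0}\|_r$ along a sequence $r\downarrow0$.

We say that $x_0\in\Gamma(u)$ has \emph{order} $\kappa$ if, for some even $k\ge\kappa$, we have $\liminf_{r\downarrow0}r^{-k}\|U_k^{x_0}\|_r>0$, blow-ups exist, and all of them are homogeneous of degree $\kappa$. Increasing $k$ does not change the blow-ups at such a point, and up to normalization they are those of \cite{GR}. We denote by $\Sigma_{2m}(u)$ the set of singular points of order $2m$.

Let $(M_j)_{j\ge0}$ be a logarithmically convex sequence of positive numbers with $M_0=1$. The \emph{Denjoy--Carleman class} $C\{M_j\}$ on an open set consists of the smooth functions which satisfy $|D^\beta\vf|\le A^{|\beta|+1}M_{|\beta|}$ for all $\beta$ on each compact subset, with $A$ depending on the subset. The class is \emph{quasianalytic} when
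\begin{equation}\label{qa}
\sum_{j\ge1}\frac{M_{j-1}}{M_j}=\infty.
\end{equation}
The choice $M_j=j!$ gives the analytic functions, and $M_j=j!\,(\log(j+e))^j$ gives a strictly larger quasianalytic class. Our first result extends (I) to all such classes.

\begin{thrm}\label{th-qa}
Let $u$ solve \eqref{pb}, with $\vf\in C\{M_j\}$ in $\{\vf>0\}$, and assume \eqref{qa}. Then there is an even $k$ such that every free boundary point has an order $\kappa\le k$, and
\[\Sigma(u)=\bigcup_{m=1}^{k/2}\Sigma_{2m}(u).\]
The blow-up at each $x_0\in\Sigma_{2m}(u)$ is unique, and it is a multiple of $\tilde p^{\,x_0}_{2m}$ for a nonzero homogeneous polynomial $p^{x_0}_{2m}\ge0$ of degree $2m$. Each of the sets
\begin{equation}\label{strata}
\Sigma^d_{2m}(u)=\bigl\{x_0\in\Sigma_{2m}(u):\ d(p_{2m}^{x_0})=d\bigr\},\qquad d=0,\dots,n-1,
\end{equation}
is locally contained in one $d$-dimensional $C^1$ manifold.
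\end{thrm}

The second result removes both $\gamma$ and $\ve$ from (II). We state it for even $k$, since the other cases are already contained in (II).

\begin{thrm}\label{th-Ck}
Let $u$ solve \eqref{pb}, with $\vf\in C^k$ in $\{\vf>0\}$ and $k\ge2$ even. At each $x_0\in\Gamma(u)$ exactly one of the following holds:
\begin{itemize}
\item[(a)] $x_0$ has an order $\kappa\le k$;
\item[(b)] $\|U_k^{x_0}\|_r=o(r^k)$, and then $\sup_{B_r(x_0)}(u-\vf)=o(r^k)$.
\end{itemize}
In case {\rm(a)}, $x_0$ is singular if and only if $\kappa$ is an even integer.

Let $2m\le k$, equality being allowed. For each $x_0\in\Sigma_{2m}(u)$ there is a nonzero homogeneous polynomial $p_{2m}^{x_0}\ge0$ of degree $2m$, depending continuously on $x_0$, such that
\[u(x)-\vf(x)=p_{2m}^{x_0}(x-x_0)+o(|x-x_0|^{2m})\]
uniformly in $x_0$. The blow-up at $x_0$ is unique, and it is a multiple of $\tilde p^{\,x_0}_{2m}$. Each set \eqref{strata} is locally contained in one $d$-dimensional $C^1$ manifold.
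\end{thrm}

Alternative (b) can be excluded by a sign condition. For $j=1$ and smoother obstacles, the following statement is due to \cite{BFR}.

\begin{cor}\label{cor-sign}
In Theorem \ref{th-Ck}, let $x_0\in\Gamma(u)$ and suppose that $\Delta^j\vf(x_0)\le0$ for some $1\le j\le k/2$. Then $x_0$ has an order $\kappa\le2j$. In particular, if each point of $\{\vf>0\}$ admits such a $j$, all the conclusions of Theorem \ref{th-qa} hold.
\end{cor}

Both theorems are optimal.

\begin{thrm}\label{th-sharp}
Let $m\ge1$.
\begin{itemize}
\item[(i)] If \eqref{qa} fails, there is an obstacle in $C\{M_j\}$ for which $\Sigma(u)$ has Hausdorff dimension $n$.
\item[(ii)] For each $\delta>0$ there are an obstacle in $C^{2m-1,1}_{\rm loc}$ and a compact set $K\subset\Sigma(u)$ of dimension larger than $n-\delta$, such that $cr^{2m}\le\sup_{B_r(x_0)}(u-\vf)\le Cr^{2m}$ for all $x_0\in K$ and small $r$, with $c>0$.
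\item[(iii)] Every $C^1$ submanifold of $\R^n$ of dimension $d\le n-1$ coincides locally, up to a translation, with $\Sigma^d_{2m}(u)$ for some obstacle in $C^{2m}$.
\end{itemize}
\end{thrm}

We do not address the optimal regularity of the manifolds when $\vf$ is smoother than $C^{2m}$. Note, however, that by Theorem \ref{th-qa} the results of \cite{Ca,FS2} on points of finite order leave out no point when the obstacle is quasianalytic.

We briefly describe the proofs. In the usual monotonicity formulas, a modulus of continuity $\omega$ for $D^{2m}\vf$ causes an error $\omega(r)/r$, which need not be integrable. In our version of Monneau's formula \cite{M,GP,GR} this error is multiplied by the rescaled mass of $(-\Delta)^su$. The mass is integrable with respect to $dr/r$, because it is the derivative of a monotone moment of the solution. Testing against a polynomial which is positive on $\R^n\setminus\{0\}$ is an idea from \cite{GP,GR}, and monotone moments were used at odd frequencies in \cite[Appendix B]{FRS} and \cite{Fe}.

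A quasianalytic obstacle need not have an $L_a$-harmonic extension, so the reduction to zero obstacle behind (I) is unavailable. Instead, we propagate smallness away from a point of infinite order along a chain of balls, using a different Taylor polynomial in each ball. Condition \eqref{qa} makes the sum of the radii diverge. This scheme is inspired by Bang's proof of the Denjoy--Carleman theorem \cite{Ba} and by Domar's proof of the $\log\log$ theorem \cite{Do}.

\subsection{Plan of the paper}

Section \ref{sec2} collects the tools for the extension problem and treats the points of order less than $k$. In Section \ref{sec3} we prove the Monneau-type formula, and in Section \ref{sec4} we deduce Theorem \ref{th-Ck} and Corollary \ref{cor-sign}. Theorem \ref{th-qa} is proved in Section \ref{sec5} and Theorem \ref{th-sharp} in Section \ref{sec6}.

\section{The extension operator $L_a$ and blow-ups}\label{sec2}

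\subsection{Notation and known facts}

We write $B(r)$ for the ball of $\R^{n+1}$, and $B_r$ for the ball of $\R^n=\{y=0\}$, with center $0$ and radius $r$. All functions on $\R^{n+1}$ are even in $y$. The words harmonic, subharmonic and superharmonic refer to $L_a$. We set
\[\langle f,g\rangle=\frac1{c_0}\int_{\partial B(1)}fg\,|y|^a,\qquad c_0=\int_{\partial B(1)}|y|^a,\]
so that $\|U\|_r^2=\langle U(r\,\cdot),U(r\,\cdot)\rangle$. If $f\ge0$ is subharmonic in $B(r)$, then $\|f\|_t$ is nondecreasing in $t$, and the local boundedness theorem of \cite{FKS} gives
\begin{equation}\label{sub}
\sup_{B(3r/4)}f\le C\|f\|_r.
\end{equation}

A \emph{solution in $B(r)$ with obstacle $R$} is a continuous function $U\in H^1(B(r),|y|^a)$ such that $U\ge R$ on $B_r$ and $\mu=-L_aU$ is a nonnegative measure concentrated on $\{x\in B_r:U(x,0)=R(x)\}$. It lies below every superharmonic function which is above $R$ on $B_r$ and above $U$ on $\partial B(r)$.

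By \cite{CS,CSS}, $\tilde u$ is a bounded solution with obstacle $\vf$. Hence $U_k^{x_0}$ is a solution with obstacle $R_k^{x_0}=\vf(x_0+\cdot)-q_k^{x_0}$. If $\vf\in C^k$ in $\{\vf>0\}$ with $k\ge2$, there are $r_0>0$ and a modulus of continuity $\omega\le1$ such that, for $x_0\in\Gamma(u)$ and $|x|\le r_0$,
\begin{equation}\label{R}
|R_k^{x_0}(x)|\le\omega(|x|)|x|^k,\qquad |D^iR_k^{x_0}(x)|\le C|x|^{k-i}\quad(i=1,2).
\end{equation}

We use three known facts on solutions $V$ with \emph{zero} obstacle.
\begin{itemize}
\item[(Z1)] A locally bounded sequence of such solutions has a subsequence converging locally uniformly to a solution. The function $y^a\partial_yV$ is continuous in $\{y\ge0\}$. See \cite{CSS} and \cite[Theorem 2.1]{FS1}.
\item[(Z2)] If $V\not\equiv0$, then $\log\|V\|_t$ is a convex function of $\log t$. If it is affine with slope $\kappa$, then $V$ is homogeneous of degree $\kappa$. Indeed, its slope is Almgren's frequency, and \cite[Theorem 3.5]{GR} applies.
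\item[(Z3)] If $V$ is homogeneous of degree $2m$, then $V$ belongs to the closed cone
\[\PP_{2m}=\{\tilde p:\ p\ge0\text{ is a homogeneous polynomial of degree }2m\},\]
in which we include $0$. See \cite[Proposition 4.4]{GR}.
\end{itemize}

\subsection{Harmonic polynomials}

Let $Q_j=\tilde q$ for $q(x)=|x|^{2j}$.

\begin{lemma}\label{poly}
\begin{itemize}
\item[(i)] Every even $w\in L^2(\partial B(1),|y|^a)$ is an orthogonal sum $\sum_{l\ge0}w_l$, where $w_l$ is a homogeneous harmonic polynomial of degree $l$. If $w\in H^1(B(1),|y|^a)$ is harmonic, the series converges to $w$ uniformly in $B(1/2)$.
\item[(ii)] There is $C_*=C_*(n,s)\ge1$ such that, for all polynomials $q$ of degree at most $l$,
\[\sup_{B(r)}|\tilde q|\le C_*^{\,l}\Bigl(\frac1{|B_r|}\int_{B_r}q^2\Bigr)^{1/2}.\]
\item[(iii)] If $q$ is homogeneous of degree $2j$, then $\langle\tilde q,Q_j\rangle$ is a positive multiple of $\int_{\partial B_1}q$, and also of $\Delta^jq$.
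\end{itemize}
\end{lemma}

\begin{proof}
(i) Orthogonality follows from Green's identity. Substituting $y^2=1-|x|^2$, we see that $\tilde q$ agrees on $\partial B(1)$ with a polynomial in $x$ of degree at most $\deg q$. The resulting linear map on polynomials of degree at most $l$ is injective by the maximum principle, hence onto. Polynomials in $x$ are dense among even functions on the sphere, so the system is complete. The last assertion follows from \eqref{sub}.

(ii) We may take $r=1$ and $l\ge1$. Expanding $q$ in Legendre polynomials on a cube inscribed in $B_1$ shows that the sum of the absolute values of its coefficients is at most $C^l\|q\|_{L^2(B_1)}$. Moreover
\[\tilde q=\sum_i(-1)^ic_i\frac{y^{2i}}{(2i)!}\Delta^iq,\qquad c_i=\prod_{h=1}^i\frac{2h-1}{2h-2s}\le C^i.\]
For a monomial $q=x^\beta$ of degree $l'\le l$ we have $|\Delta^iq|\le l'!/(l'-2i)!$ in $B_1$. Thus $|\tilde q|\le\sum_iC^i\binom{l'}{2i}\le C^l$ in $B(1)$.

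(iii) The three quantities are unchanged when $q$ is averaged over $O(n)$. The average is a multiple of $|x|^{2j}$, and for this polynomial all three are positive.
\end{proof}

\subsection{Solutions with a small obstacle}

\begin{lemma}\label{basic}
Let $U$ be a solution in $B(r)$ with obstacle $R$, and let $\ve\ge0$.
\begin{itemize}
\item[(i)] If $R\le\ve$, then $\sup_{B(r/2)}|U|+r^{2s-n}\mu(B_{r/2})\le C(\|U\|_r+\ve)$.
\item[(ii)] If $|R|\le\ve$, there is a solution $V$ in $B(r)$ with zero obstacle such that $|U-V|\le\ve$.
\item[(iii)] If $P$ is a homogeneous harmonic polynomial of degree $l$, then for a.e.\ $t<r$
\begin{equation}\label{moment}
\frac d{dt}\Bigl(t^{-l}\langle U(t\,\cdot),P\rangle\Bigr)=-\frac{t^{2s-n-2l-1}}{c_0}\int_{B_t}P\,d\mu.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The functions $(U-\ve)_+$ and $U_-$ are subharmonic, so \eqref{sub} bounds $U$ in $B(3r/4)$. Testing $L_aU=-\mu$ with a radial cutoff then bounds $\mu(B_{r/2})$. This proves (i).

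For (ii), let $V$ have boundary values $U+\ve$. Since $U+\ve$ is superharmonic and nonnegative on $B_r$, we have $V\le U+\ve$. Since $V+\ve$ is superharmonic and above $R$, we have $U\le V+\ve$.

Finally, (iii) is Green's identity for $U$ and $P$ in $B(t)$.
\end{proof}

By (i), (ii) and (Z1), we obtain the following compactness property. Consider solutions $U_i$ in balls exhausting $\R^{n+1}$, whose obstacles tend to zero locally uniformly. If $\|U_i\|_{2^l}$ is bounded for each $l\in\mathbb N$, then a subsequence converges locally uniformly to a global solution with zero obstacle.

The next lemma replaces the truncated frequency formula of \cite{CSS,GR}. Its explicit constant will matter in Section \ref{sec5}.

\begin{lemma}\label{dyadic}
Let $|\nu|<k$, and let $U$ be a solution in $B(r)$ whose obstacle satisfies $|R(x)|\le\ve(|x|/r)^k$. Set $b_i=2^{i\nu}\|U\|_{2^{-i}r}$. Then either $b_i$ is eventually increasing and tends to infinity, or
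\begin{equation}\label{dy}
b_i\le b_0+\frac{4^{k+1}}{(1-2^{\nu-k})^2}\,\ve\qquad\text{for all }i\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\ge1$ and $t=2^{-i}r$. Lemma \ref{basic}(ii) in $B(2t)$ gives $V$ with $|U-V|\le2^{-(i-1)k}\ve$. By (Z2),
\[2\|V\|_t\le2\sqrt{\|V\|_{2t}\|V\|_{t/2}}\le2^{-\nu}\|V\|_{2t}+2^\nu\|V\|_{t/2}.\]
Hence $2b_i\le b_{i-1}+b_{i+1}+4^{k+1}\ve\,2^{-i(k-\nu)}$. Put $e_i=4^{k+1}\ve\sum_{l>i}2^{-l(k-\nu)}$. Then the sequence $b_{i+1}-b_i-e_i$ is nondecreasing. If it is positive for some $i$, the first alternative holds. Otherwise $b_i\le b_0+\sum_{l\ge0}e_l$, which gives \eqref{dy}.
\end{proof}

\subsection{Blow-ups}

For $\vf\in C^k$ in $\{\vf>0\}$ we define
\[\Gamma_{\ge k}(u)=\bigl\{x_0\in\Gamma(u):\ \|U_k^{x_0}\|_r=O(r^\nu)\text{ for every }\nu<k\bigr\}.\]
By Lemma \ref{basic}(i), it suffices to check this condition for $r=2^{-i}r_0$. Since
\begin{equation}\label{change}
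U_k^{x_0}-U_{k'}^{x_0}=O(r^{k'+1})\quad\text{in }B(r)\qquad\text{for }k'<k,
\end{equation}
these sets decrease with $k$.

\begin{prop}\label{low}
Let $k\ge2$ be even. The set $\Gamma_{\ge k}(u)$ is compact. Every $x_0\in\Gamma(u)\setminus\Gamma_{\ge k}(u)$ has an order $\kappa<k$, and $\|U_k^{x_0}\|_r=r^{\kappa+o(1)}$. If such a point is singular, then $\kappa$ is a positive even integer.
\end{prop}

\begin{proof}
For $0<\nu<k$, \eqref{dy} gives $\|U_k^{x_0}\|_{2^{-i}r_0}\le C_\nu2^{-i\nu}$ uniformly in $x_0\in\Gamma_{\ge k}(u)$. As $U_k^{x_0}$ depends continuously on $x_0$, the set is closed.

Let $x_0\in\Gamma(u)\setminus\Gamma_{\ge k}(u)$, $U=U_k^{x_0}$, and $\kappa=\sup\{\nu:\|U\|_r=O(r^\nu)\}\in[0,k)$. Consider the radii $t=2^{-i}r_0$. For $\nu\in(\kappa,k)$ the first alternative of Lemma \ref{dyadic} holds. Thus $\|U\|_{t/2}\ge2^{-\nu}\|U\|_t$ for small $t$, and $t^k=o(\|U\|_t)$. For $\nu\in(-k,\kappa)$, \eqref{dy} in $B(t)$ gives $\|U\|_{t/2}\le2^{-\nu}(\|U\|_t+C_\nu t^k)$. Therefore $\|U\|_t/\|U\|_{t/2}\to2^\kappa$.

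By \eqref{R}, the obstacles of the rescalings $U(t\,\cdot)/\|U\|_t$ tend to zero in $C^2_{\rm loc}$. So the rescalings converge, along subsequences, to global solutions $V$ with zero obstacle and $\|V\|_{2^l}=2^{l\kappa}$ for all $l\in\mathbb Z$. By (Z2), $V$ is homogeneous of degree $\kappa$. Any small radius is within a factor $2$ of one of the radii $t$, so the same holds for arbitrary sequences of radii, and $\|U\|_r=r^{\kappa+o(1)}$.

Suppose now that $x_0$ is singular. Let $U_i\to V$ be rescalings as above, with obstacles $R_i$. We claim that $V$ is harmonic. If not, by (Z1) we have $V\le-c|y|^{2s}$ near some point $(x_1,0)$, with $c>0$. For small $\delta$ and $|z-x_1|\le\delta$, the harmonic function $\psi=|x-z|^2-\frac n{1+a}y^2$ satisfies
\[\psi-V\ge|x-z|^2+\tfrac c2|y|^{2s}\qquad\text{in the closed ball of radius $\delta$ about }(z,0).\]
Let $\ell_i$ be the affine function tangent to $R_i$ at $z$. For $i$ large, independently of $z$, the function $\psi+\ell_i$ is above $U_i$ on the boundary of this ball and above $R_i$ on its intersection with $\{y=0\}$. Hence $U_i\le\psi+\ell_i$ in the ball, and $U_i(z,0)=R_i(z)$. Thus $U_i=R_i$ on $B_\delta(x_1)$, which contradicts the zero density of $\Lambda(u)$ at $x_0$.

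By Lemma \ref{poly}(i), $V=\tilde p$ for a nonzero homogeneous polynomial $p$. Since $p\ge0$ and $p(0)=0$, its degree is even and positive.
\end{proof}

\section{$C^{2m}$ obstacles: a Monneau-type formula}\label{sec3}

In this section $\kappa=2m$, $\vf\in C^\kappa$ in $\{\vf>0\}$, and $x_0\in\Gamma_{\ge\kappa}(u)$. We write $U=U_\kappa^{x_0}$ and
\[v_t(x,y)=t^{-\kappa}U(tx,ty),\qquad S(r)=1+\sup_{r\le t\le r_0}\|v_t\|_1.\]
By \eqref{R}, the obstacle of $v_t$ is bounded by $\omega(t|x|)|x|^\kappa$. All constants and moduli of continuity are independent of $x_0$.

\begin{prop}\label{monneau}
There are a constant $C$ and a modulus of continuity $\sigma$ such that $S(r)\le C$ and
\[\|v_r-p\|_1^2\le\|v_\rho-p\|_1^2+\sigma(\rho)\]
for all $0<r<\rho\le r_0/2$ and all $p\in\PP_\kappa$.
\end{prop}

The proof needs two lemmas. In both, the bounds are relative to $S$, which is not yet known to be bounded.

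\begin{lemma}\label{near}
There is a modulus of continuity $\sigma_0$ such that, for $r\le r_0$,
\[\min_{p\in\PP_\kappa}\|v_r-p\|_1\le\sigma_0(r)S(r).\]
\end{lemma}

\begin{proof}
The left-hand side is at most $S(r)$. It thus suffices to take any $x_i\in\Gamma_{\ge\kappa}(u)$ and $r_i\to0$, and to show that the corresponding functions $V_i=v_{r_i}/S(r_i)$ have a subsequence converging to an element of $\PP_\kappa$.

We have $\|V_i\|_\rho\le\rho^\kappa$ for $1\le\rho\le r_0/r_i$, and the obstacles tend to zero locally uniformly. So a subsequence converges to a global solution $V$ with zero obstacle, and $\|V\|_\rho\le\rho^\kappa$ for $\rho\ge1$. Since $x_i\in\Gamma_{\ge\kappa}(u)$, for every $\rho>0$ and $0<\nu<\kappa$ estimate \eqref{dy} gives
\[\|V_i\|_{\rho/2}\le2^{-\nu}\bigl(\|V_i\|_\rho+C_\nu\,\omega(r_i\rho)\rho^\kappa\bigr).\]
Letting $i\to\infty$ and then $\nu\uparrow\kappa$, we get $\|V\|_{\rho/2}\le2^{-\kappa}\|V\|_\rho$.

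If $V\not\equiv0$, the function $f(\tau)=\log\|V\|_{e^\tau}-\kappa\tau$ is convex and bounded above as $\tau\to+\infty$, so it is nonincreasing. It also satisfies $f(\tau-\log2)\le f(\tau)$, so it is constant. By (Z2) and (Z3), $V\in\PP_\kappa$.
\end{proof}

Let $\mu_t=-L_av_t$. We introduce the rescaled mass and the size of the low modes,
\[g(t)=\mu_t(B_1)=t^{2s-n-\kappa}\mu(B_t),\qquad \ell(t)=\|\Pi v_t\|_1.\]
Here $\Pi$ is the orthogonal projection of Lemma \ref{poly}(i) onto the degrees less than $\kappa$.

\begin{lemma}\label{mass}
For $0<r<\rho\le r_0/2$ we have $\displaystyle\int_r^\rho\bigl(g(t)+\ell(t)\bigr)\frac{dt}t\le CS(r)$.
\end{lemma}

\begin{proof}
For $P$ homogeneous and harmonic of degree $l$, identity \eqref{moment} reads
\begin{equation}\label{ode}
t\frac d{dt}\langle v_t,P\rangle=(l-\kappa)\langle v_t,P\rangle-\frac1{c_0}\int_{B_1}P\,d\mu_t.
\end{equation}
Taking $P=Q_m$ and integrating, we obtain
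\[\int_r^\rho\Bigl(\int_{B_1}|x|^\kappa\,d\mu_t\Bigr)\frac{dt}t\le CS(r).\]
Since $n+\kappa-2s>1$,
\[g(t)\le2^\kappa\int_{B_1}|x|^\kappa\,d\mu_t+\mu_t(B_{1/2})\le2^\kappa\int_{B_1}|x|^\kappa\,d\mu_t+\tfrac12\,g(t/2).\]
Moreover, $g\le CS(r)$ on $[r/2,r]$, by Lemma \ref{basic}(i) in $B(2r)$. Integrating the last display and absorbing its final term, we find $\int_r^\rho g\,dt/t\le CS(r)$.

If $l\le\kappa-1$, then by \eqref{ode} the function $f(t)=|\langle v_t,P\rangle|$ satisfies $tf'\le-f+Cg$ almost everywhere. Hence
\[\int_r^\rho f\,\frac{dt}t\le f(r)+C\int_r^\rho g\,\frac{dt}t\le CS(r).\]
We conclude by summing over an orthonormal basis of the range of $\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{monneau}]
Let $w=v_t-p$, so that $L_aw=-\mu_t$. Since $p$ is homogeneous of degree $\kappa$, integration by parts gives, for a.e.\ $t$,
\[\frac t2\,\frac d{dt}\|v_t-p\|_1^2=\frac1{c_0}\int_{B(1)}|\nabla w|^2|y|^a-\kappa\|w\|_1^2-\frac1{c_0}\int_{B_1}w\,d\mu_t.\]
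On the support of $\mu_t$ the function $v_t$ equals its obstacle and $p\ge0$, so $w\le\omega(t)$ there. Next, write $w=\sum_lw_l$ on $\partial B(1)$. The $w_l$ are orthogonal for the Dirichlet form, and $\int_{B(1)}\nabla w\cdot\nabla w_l\,|y|^a=c_0\,l\,\|w_l\|_1^2$. By Bessel's inequality,
\[\frac1{c_0}\int_{B(1)}|\nabla w|^2|y|^a-\kappa\|w\|_1^2\ge\sum_l(l-\kappa)\|w_l\|_1^2\ge-\kappa\,\ell(t)^2,\]
because $\Pi p=0$. Thus
\[t\frac d{dt}\|v_t-p\|_1^2\ge-C\bigl(\ell(t)^2+\omega(t)g(t)\bigr).\]
By Lemma \ref{near}, $\ell(t)\le\sigma_0(\rho)S(r)$ for $t\in[r,\rho]$. Lemma \ref{mass} and $S\ge1$ then give
\begin{equation}\label{pre}
\|v_r-p\|_1^2\le\|v_\rho-p\|_1^2+C_1\bigl(\sigma_0(\rho)+\omega(\rho)\bigr)S(r)^2,
\end{equation}
with $C_1$ independent of $p$.

Fix $r_1\le r_0/2$ with $C_1(\sigma_0(r_1)+\omega(r_1))\le\frac14$. With $p=0$ and $\rho=r_1$, \eqref{pre} shows that $\|v_t\|_1\le\|v_{r_1}\|_1+\frac12S(r)$ for $r\le t\le r_1$. Hence $S(r)\le S(r_1)+\frac12S(r)$, and $S(r)\le2S(r_1)\le C$. Inserting this bound in \eqref{pre} completes the proof.
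\end{proof}

\section{Structure of the singular set: proof of Theorem \ref{th-Ck}}\label{sec4}

We first show that the rescalings $v_r$ converge, uniformly in the base point.

\begin{prop}\label{unique}
Let $\vf\in C^{2m}$ in $\{\vf>0\}$. There are a continuous map $\Gamma_{\ge2m}(u)\ni x_0\mapsto\tilde p^{\,x_0}_{2m}\in\PP_{2m}$ and a modulus of continuity $\sigma_1$ such that, for all small $r$ and all $x_0\in\Gamma_{\ge2m}(u)$,
\begin{equation}\label{exp}
\sup_{B(r)}\bigl|U_{2m}^{x_0}-\tilde p^{\,x_0}_{2m}\bigr|+\sup_{B_r}\bigl|(u-\vf)(x_0+\cdot)-p_{2m}^{x_0}\bigr|\le\sigma_1(r)\,r^{2m}.
\end{equation}
\end{prop}

\begin{proof}
Given $\rho$, let $p\in\PP_{2m}$ be closest to $v_\rho$. By Lemma \ref{near} and Proposition \ref{monneau},
\[\|v_r-p\|_1^2\le C\sigma_0(\rho)^2+\sigma(\rho)\qquad\text{for all }r\le\rho.\]
So $v_r$ is Cauchy in the norm $\|\cdot\|_1$ as $r\downarrow0$, uniformly in $x_0$. Its limit $\tilde p^{\,x_0}_{2m}$ lies in the closed cone $\PP_{2m}$. The limit is continuous in $x_0$, because each $v_r$ is.

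The function $v_r-\tilde p^{\,x_0}_{2m}$ is a solution in $B(1)$ whose obstacle is at most $\omega(r)$. Lemma \ref{basic}(i) therefore bounds the first term in \eqref{exp}. The bound for the second follows from \eqref{R}, since $(u-\vf)(x_0+\cdot)=U_{2m}^{x_0}(\cdot,0)-R_{2m}^{x_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-Ck}]
\emph{The alternative.} If $x_0\notin\Gamma_{\ge k}(u)$, then (a) holds with $\kappa<k$, by Proposition \ref{low}. If $x_0\in\Gamma_{\ge k}(u)$, then \eqref{exp} gives (a) with $\kappa=k$ when $p_k^{x_0}\ne0$, and (b) when $p_k^{x_0}=0$.

\emph{Points of even order.} Let $x_0$ have order $2m\le k$. Then $x_0\in\Gamma_{\ge2m}(u)$, and by \eqref{change} and \eqref{exp},
\[r^{-2m}U_k^{x_0}(r\,\cdot)\longrightarrow\tilde p^{\,x_0}_{2m}\qquad\text{locally uniformly}.\]
We check that $p_{2m}^{x_0}\ne0$. This is already known if $2m=k$. If $2m<k$, the blow-ups are nonzero elements of $\PP_{2m}$, by (Z3). By Lemma \ref{poly}(iii), the quantity $r^{-2m}\langle U_k^{x_0}(r\,\cdot),Q_m\rangle$ is then positive for some $r$. It is nonincreasing in $r$ by \eqref{moment}, so its limit $\langle\tilde p^{\,x_0}_{2m},Q_m\rangle$ is positive.

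It follows that the blow-up is unique. The zero set of $p_{2m}^{x_0}$ has measure zero, so $x_0$ is singular by \eqref{exp}. Conversely, a singular point satisfying (a) has even order, by Proposition \ref{low} and because $k$ is even.

\emph{The manifolds.} As in \cite{GP}, we use Whitney's extension theorem \cite{W}. For $z\in\Gamma_{\ge2m}(u)$ put $P_z=p_{2m}^z(\cdot-z)$. If $|z-z'|=r$, then \eqref{exp} gives $|P_z-P_{z'}|=o(r^{2m})$ in $B_r(z)$, uniformly in $z,z'$. All norms on polynomials of degree at most $2m$ are equivalent, so
\[|D^\beta(P_z-P_{z'})(z)|=o(r^{2m-|\beta|})\qquad\text{for }|\beta|\le2m.\]
Since $\Gamma_{\ge2m}(u)$ is compact, there is $F\in C^{2m}(\R^n)$ whose Taylor polynomial at each $z\in\Gamma_{\ge2m}(u)$ is $P_z$.

The $C^1$ functions $D^\beta F$ with $|\beta|=2m-1$ vanish on $\Gamma_{\ge2m}(u)$. At $x_0\in\Sigma^d_{2m}(u)$, a vector $\xi$ is orthogonal to all their gradients if and only if $\xi\cdot\nabla p_{2m}^{x_0}\equiv0$. Hence $n-d$ of these gradients are independent. By the implicit function theorem, the set $\Gamma_{\ge2m}(u)\supset\Sigma_{2m}^d(u)$ is contained near $x_0$ in a $d$-dimensional $C^1$ manifold.
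\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sign}]
Suppose that the conclusion fails at $x_0$. Then either (b) holds or $x_0$ has order larger than $2j$. In both cases $\|U_k^{x_0}\|_r=o(r^{2j})$. Let
\[f(r)=r^{-2j}\langle\tilde u((x_0,0)+r\,\cdot),Q_j\rangle.\]
By Lemma \ref{poly}(i) and (iii), $f(0^+)$ is a positive multiple of $\Delta^j\vf(x_0)$. Since $\tilde u$ is bounded, $f(r)\to0$ as $r\to\infty$. The measure $-L_a\tilde u$ is nonzero because $u\not\equiv0$, and it has no atoms by Lemma \ref{basic}(i). So by \eqref{moment}, $f$ is nonincreasing and not constant. Thus $\Delta^j\vf(x_0)>0$, a contradiction.
\end{proof}

\section{Quasianalytic obstacles: reduction to finite order}\label{sec5}

The main result of this section is a strong unique continuation property.

\begin{prop}\label{sucp}
Let $\vf\in C\{M_j\}$ near $x_0$, and assume \eqref{qa}. Suppose that $\|U_k^{x_0}\|_r=O(r^\nu)$ for all $k\ge2$ and all $\nu<k$. Then $u=\vf$ in a neighborhood of $x_0$.
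\end{prop}

Before proving it, we show how it implies our first theorem.

\begin{proof}[Proof of Theorem \ref{th-qa}]
By Proposition \ref{sucp}, the decreasing compact sets $\Gamma_{\ge k}(u)$, $k$ even, have empty intersection. So one of them is empty. For this $k$ every free boundary point satisfies (a), by Proposition \ref{low}, and Theorem \ref{th-Ck} gives the result.
\end{proof}

To prove Proposition \ref{sucp} we need to propagate smallness from a ball of $\R^n$ to a larger one. The first part of the next proof is an elementary form of the stability of the Cauchy problem for $L_a$; compare \cite{RS}.

\begin{lemma}\label{three}
There are $\theta\in(0,1)$ and $C$, depending only on $n$ and $s$, with the following property. Let $U$ be a solution in $B(8)$ with obstacle $R$ and $|U|\le1$. If $0<\ve\le1$ and
\[\sup_{B_8}|R|+\sup_{B_1}|U(\cdot,0)|+\mu(B_1)\le\ve,\]
then $\sup_{B(2)}|U|+\mu(B_2)\le C\ve^\theta$.
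\end{lemma}

\begin{proof}
Let $H$ be harmonic in $B(1)$ with $H=U$ on $\partial B(1)$. Then $|H|\le1$ and
\[\int_{B(1)}|\nabla(U-H)|^2|y|^a=\int_{B_1}(U-H)\,d\mu\le2\ve.\]
Fix $t=1/(4C_*)$. The trace inequalities give
\begin{equation}\label{tr}
\|U-H\|_{L^2(B_1)}+\|U-H\|_t\le C\ve^{1/2}.
\end{equation}

Write $H=\sum_lH_l$ as in Lemma \ref{poly}(i). Since $\|H_l\|_1\le1$, \eqref{sub} and homogeneity give $|H_l|\le C(2t)^l$ in $B(t)$. So $P=\sum_{l\le L}H_l$ satisfies $|H-P|\le C(2t)^L$ in $B(t)$. Together with \eqref{tr} and the bound on $U(\cdot,0)$, this yields
\[\|P(\cdot,0)\|_{L^2(B_t)}\le C\bigl(\ve^{1/2}+(2t)^L\bigr).\]
By Lemma \ref{poly}(ii) and the choice of $t$,
\[\sup_{B(t)}|H|\le C\bigl(C_*^L\ve^{1/2}+2^{-L}\bigr).\]
Let $L$ be the largest integer with $(2C_*)^L\le\ve^{-1/2}$. Using \eqref{tr} again, we get $\|U\|_t\le C\ve^{\theta_0}$ for some $\theta_0\in(0,\frac12]$.

Now let $V$ be given by Lemma \ref{basic}(ii) in $B(8)$. Then $\|V\|_t\le C\ve^{\theta_0}$ and $\|V\|_8\le2$. By (Z2), $\|V\|_4\le C\ve^\theta$ for some $\theta\in(0,\theta_0)$. Hence $\|U\|_4\le C\ve^\theta$, and Lemma \ref{basic}(i) concludes the proof.
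\end{proof}

\begin{proof}[Proof of Proposition \ref{sucp}]
The sequence $\tau_j=M_{j-1}/M_j$ is nonincreasing. By Cauchy's condensation test, \eqref{qa} is equivalent to
\begin{equation}\label{cond}
\sum_i\Theta^i\tau_{\Theta^i}=\infty
\end{equation}
for one, and then for every, integer $\Theta\ge2$. Replacing $\tau_j$ by $\min\{\tau_j,1/j\}$ enlarges the class and preserves \eqref{cond}, so we assume $j\tau_j\le1$. After a translation and a dilation, $x_0=0$ and, for some $A\ge1$,
\[|\tilde u|\le A,\qquad|(e\cdot\nabla)^i\vf|\le A^{i+1}M_i\quad\text{in }B_3\quad\text{for all }i\ge0,\ |e|=1.\]
With $\mu=-L_a\tilde u$, we set
\[\delta(D)=\sup_{B_D}(u-\vf)+\mu(B_D)\quad\text{for }D>0,\qquad\delta(0)=0.\]
We shall prove that $\delta(1)=0$.

\smallskip
\emph{Step 1: choice of the degrees and radii.} Let $\theta$ be as in Lemma \ref{three}. Fix $c\in(0,1)$ with $eA^2c\le1$ and $C_*Ac\le\theta/2$, and put $r_j=cj\tau_j\le1$. Note that $M_i\le\tau_j^{-i}$ for $i\le j$. Taylor's formula and $j!\ge(j/e)^j$ give, for $|z|\le1$ and $|x|\le r_j$,
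\begin{equation}\label{rem}
|R_{j-1}^z(x)|\le A\Bigl(\frac{eA|x|}{j\tau_j}\Bigr)^j\le\Bigl(\frac{|x|}{r_j}\Bigr)^j.
\end{equation}
The term of degree $i$ in $q_{j-1}^z$ is bounded by $A(Acj)^i/i!$ in $B_{r_j}$. So, by Lemma \ref{poly}(ii),
\begin{equation}\label{out}
\sup_{B(r_j)}|U_{j-1}^z|\le A+Ae^{C_*Acj}\le2Ae^{\theta j/2}.
\end{equation}

For an integer $J\ge1$, define
\[\rho_J=\max_{1\le j\le J}r_je^{-J/j},\]
and let $j=j(J)$ attain the maximum. Taking $j=J$ in the definition gives
\begin{equation}\label{rho}
\rho_J\ge\frac ce\,J\tau_J.
\end{equation}
Taking any fixed $j$ shows that $\rho_J=e^{-o(J)}$ as $J\to\infty$. Since $\rho_J\le e^{-J/j(J)}$, it follows that $j(J)\to\infty$.

In Steps 2 and 3, $J$ is large, $j=j(J)$, and $W^z=U_{j-1}^z$. By \eqref{rem} and \eqref{out},
\begin{equation}\label{both}
|R_{j-1}^z|\le e^{-J}\quad\text{in }B_{\rho_J},\qquad|W^z|\le2Ae^{\theta J/2}\quad\text{in }B(\rho_J).
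\end{equation}

\smallskip
\emph{Step 2: smallness near the origin.} The hypothesis and \eqref{change} give $\|W^0\|_r=O(r^{j/2})$. We apply Lemma \ref{dyadic} in $B(r_j)$ with $k=j$, $\nu=j/2$ and $\ve=1$, as \eqref{rem} allows. The sequence $b_i$ is bounded, so \eqref{dy} holds. Together with \eqref{out}, it yields
\[\|W^0\|_{2^{-i}r_j}\le2^{-ij/2}\bigl(2Ae^{\theta j/2}+4^{j+2}\bigr)\le C\bigl(16\cdot2^{-i}\bigr)^{j/2},\]
with $C$ independent of $j$. Choose $i$ with $\rho_J/32<2^{-i}r_j\le\rho_J/16$. Then $16\cdot2^{-i}\le e^{-J/j}$, and the right-hand side is at most $Ce^{-J/2}$. By Lemma \ref{basic}(i) and \eqref{both},
\begin{equation}\label{base}
\delta(\rho_J/64)\le Ce^{-J/2}\le e^{-J/3}.
\end{equation}

\smallskip
\emph{Step 3: propagation.} Fix an integer $\Theta\ge3/\theta$. We claim that for $J$ large and all $D\in[0,1]$,
\begin{equation}\label{step}
\delta(D)\le e^{-J}\quad\Longrightarrow\quad\delta\Bigl(D+\frac{\rho_J}{256}\Bigr)\le e^{-J/\Theta}.
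\end{equation}
Let $t=\rho_J/128$. If $D<t$, then $D+t/2<\rho_J/64$, and the claim follows from \eqref{base}.

If $D\ge t$, take $|z|\le D-t$, so that $B_t(z)\subset B_D$. By \eqref{both}, the function
\[\frac{W^z(t\,\cdot)}{2Ae^{\theta J/2}}\]
is a solution in $B(8)$ bounded by $1$. Its obstacle is bounded by $e^{-J}$. Its trace on $B_1$ is bounded by $2e^{-J}$, and its measure gives mass at most $t^{2s-n}e^{-J}$ to $B_1$. Since $t=e^{-o(J)}$, Lemma \ref{three} applies with $\ve=e^{-J+o(J)}$. Scaling back, we obtain
\[\sup_{B_{2t}(z)}(u-\vf)+\mu(B_{2t}(z))\le e^{-\theta J/2+o(J)},\]
uniformly in $z$ and $D$. The ball $B_{D+t/2}$ is covered by $Ct^{-n}=e^{o(J)}$ such balls $B_{2t}(z)$. Hence $\delta(D+t/2)\le e^{-\theta J/3}$ for $J$ large, and \eqref{step} is proved.

\smallskip
\emph{Step 4: conclusion.} Let $i_0$ be large and $I>i_0$. Starting from $D=0$, we apply \eqref{step} successively with $J=\Theta^I,\Theta^{I-1},\dots,\Theta^{i_0+1}$, stopping if $D$ exceeds $1$. As $\delta$ is nondecreasing, we get
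\[\delta\Bigl(\min\Bigl\{1,\ \frac1{256}\sum_{i=i_0+1}^I\rho_{\Theta^i}\Bigr\}\Bigr)\le e^{-\Theta^{i_0}}.\]
By \eqref{rho} and \eqref{cond}, the sum diverges as $I\to\infty$. Thus $\delta(1)\le e^{-\Theta^{i_0}}$ for every large $i_0$, and $\delta(1)=0$.
\end{proof}

\section{Optimality: proof of Theorem \ref{th-sharp}}\label{sec6}

The three examples come from one construction, in the spirit of \cite{FR}. Let $u$ solve \eqref{pb} with obstacle $\vf_0=1-|x|^2$. Then $u>0$, and $(-\Delta)^su$ is supported in $B_1$, so $u$ is analytic outside $\overline{B_1}$. Let $B$ be a ball, and $0\le\chi\le1$ a cutoff which equals $1$ on $B$ and has compact support disjoint from $\overline{B_1}$. Given a function $f$ which is nonnegative on the support of $\chi$, put
\[\vf=(1-\chi)\vf_0+\chi\,(u-f).\]
Then $\vf\le u$, $\vf=\vf_0$ in $B_1$, and $\{\vf>0\}$ is bounded. Therefore $u$ also solves \eqref{pb} with obstacle $\vf$, and
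\[u-\vf=f\qquad\text{in }B.\]
If $\{f=0\}\cap B$ has measure zero, all its points are singular free boundary points. It remains to choose $f$.

\begin{proof}[Proof of Theorem \ref{th-sharp}]
(i) Suppose that $\sum_j\tau_j<\infty$, where $\tau_j=M_{j-1}/M_j$. Then $j\tau_j$ is bounded, so $C\{M_j\}$ contains the analytic functions. By logarithmic convexity it is closed under products. By \cite[Theorem 1.3.5]{H}, there are nonzero functions $\psi\ge0$ with arbitrarily small support and $|D^\beta\psi|\le C_\psi2^{|\beta|}M_{|\beta|}$ for all $\beta$. In particular we can take $\chi\in C\{M_j\}$.

Let $K\subset B$ be a compact set of measure zero and Hausdorff dimension $n$. Choose countably many such functions $\psi_i$, supported in $\R^n\setminus K$, whose positivity sets cover $\R^n\setminus K$. Then $f=\sum_i2^{-i}\psi_i/C_{\psi_i}$ belongs to $C\{M_j\}$ and $\{f=0\}=K$. Thus $\vf\in C\{M_j\}$ and $K\subset\Sigma(u)$.

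(ii) Let $K\subset B$ be a product of $n$ self-similar Cantor sets, with $n-\delta<\dim K<n$. Then $\sup_{B_r(x_0)}\dist(\cdot,K)\ge cr$ for $x_0\in K$ and small $r$. Let $d_K$ be the regularized distance to $K$ \cite[Chapter VI]{St}. It is comparable to $\dist(\cdot,K)$, and it satisfies $|D^\beta d_K|\le C_\beta\,d_K^{1-|\beta|}$ outside $K$. The function $f=d_K^{2m}$ belongs to $C^{2m-1,1}_{\rm loc}$ and has the required growth.

(iii) After a translation, we may assume that the manifold $S$ passes through a point $x_*\notin\overline{B_1}$. Near $x_*$ it is a graph $\{x''=h(x')\}$ in suitable coordinates, with $x'\in\R^d$ and $h\in C^1$. Let $f_0=|x''-h(x')|^{2m}$. Uniformly for $z\in S$ near $x_*$,
\[f_0(z+\xi)=p_z(\xi)+o(|\xi|^{2m}),\qquad p_z(\xi)=|\xi''-Dh(z')\xi'|^{2m}.\]
As in Section \ref{sec4}, Whitney's theorem provides $f\in C^{2m}$ with these same expansions. Then $f-f_0=o(\dist(\cdot,S)^{2m})$ near $x_*$, while $f_0\ge\dist(\cdot,S)^{2m}$. So in a small neighborhood of $x_*$ we have $f\ge0$ and $\{f=0\}=S$. We take $B$ and the support of $\chi$ inside this neighborhood, with $x_*\in B$.

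Since $\tilde u$ is harmonic near $B\times\{0\}$, Lemma \ref{poly}(i) gives $U_{2m}^z=\tilde p_z+O(r^{2m+1})$ in $B(r)$ for each $z\in S\cap B$. As $d(p_z)=d$, we conclude that $\Sigma^d_{2m}(u)\cap B=S\cap B$.
\end{proof}

\end{document}
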